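# Tight approximation thresholds for the discrete time-cost tradeoff problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daboul, Held and Vygen gave a $d/2$-approximation for the deadline version of the discrete time-cost tradeoff problem at depth $d$. Assuming the Unique Games Conjecture, they ruled out ratios below $(d+2)/4$, and they left the gap open. We close it: for every $d\ge3$, every ratio below $d/2$ is NP-hard. The reduction starts from ordinary Label Cover. It also settles the two other standard versions of the problem. For the budget version with processing times in $\{0,\dots,k\}$, the optimal asymptotic ratio is the harmonic number $H_k$. For minimizing cost plus a multiple of the duration, the optimal ratio is $e/(e-1)$.

## 1. Introduction

An instance consists of a finite partially ordered set $(V,\prec)$ of jobs. Each job has a finite nonempty set of *modes* $(t,c)\in\mathbb Q_{\ge0}^2$, with time $t$ and cost $c$. A *solution* chooses one mode per job. Its *cost* is the sum of the chosen costs, and its *duration* is the largest total time of a chain. The *depth* of the instance is the largest number of jobs in a chain.

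There are three standard versions.

- **Deadline:** minimize the cost, subject to duration at most $T$.
- **Budget:** minimize the duration, subject to cost at most $B$.
- **Total cost:** minimize cost $+\ \lambda\cdot$duration, for a given $\lambda\ge0$.

Let $c_v(t)$ be the least cost of a mode of $v$ with time at most $t$, or $\infty$ if there is none. A solution has duration at most $T$ exactly when each job can be given a window $[s_v,f_v]\subseteq[0,T]$, at least as long as its time, with $f_v\le s_w$ whenever $v\prec w$.

### Previous results

For the deadline version, Daboul, Held and Vygen [DHV] gave a polynomial-time $d/2$-approximation at depth $d\ge2$. Depth 3 is APX-hard [DW]. Under the Unique Games Conjecture, Svensson [Sve] ruled out every constant ratio at unbounded depth. Under the same conjecture, [DHV] ruled out ratios below $(d+2)/4$ at depth $d$, plus $1/(4d)$ for odd $d$. They posed closing this gap as an open problem.

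A recent OpenAI preprint [OAI1] proves the Unique Games Conjecture. This makes these lower bounds NP-hardness results, but does not change the factors.

For the budget version with times in $\{0,\dots,k\}$, Skutella [Sku] gave an $O(\log k)$-approximation. For $k=2$ he obtained the optimal ratio $3/2$. We know of no earlier hardness factor above $3/2$ for this version. Skutella also gave bicriteria algorithms based on a linear relaxation.

### New results

**Theorem 1.** For every fixed $d\ge3$ and $\rho<d/2$, it is NP-hard to approximate the deadline version within $\rho$ on instances of depth $d$. This holds even if every job $v$ has just the modes $(0,1)$ and $(t_v,0)$, where $t_v$ is an integer bounded in terms of $d$ and $\rho$.

Thus the ratio of [DHV] is optimal at every depth, unless $\mathrm P=\mathrm{NP}$.

**Theorem 2.** Fix $k\ge2$, let $H_k=\sum_{j=1}^k1/j$, and consider the budget version with times in $\{0,\dots,k\}$.

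- (a) For all constants $\rho<H_k$ and $C$, it is NP-hard to find a solution within the budget of duration at most $\rho\,\mathrm{OPT}+C$.
- (b) A solution within the budget of duration at most $H_k\,\mathrm{OPT}+C_k$ can be found in polynomial time, where $C_k$ depends only on $k$.

In particular, the general budget version has no constant-factor approximation unless $\mathrm P=\mathrm{NP}$.

**Theorem 3.** The total-cost version is NP-hard to approximate within any constant $\rho<e/(e-1)$. The ratio $e/(e-1)$ is achievable in polynomial time.

The algorithm in Theorem 3 is Skutella's randomized rounding. The new part is the hardness.

### Method and credit

All three lower bounds follow from one transfer theorem (Theorem 4). It turns a constant-size example with a good "relaxed schedule" into an NP-hard gap, without increasing the depth.

Turning relaxation gaps into Unique Games hardness is a familiar principle [KMTV, Lee]. Our example for Theorem 1 combines the graded times of the integrality-gap instance in [AHK, DHV] with the cyclic shifts and padding used in [Sve, DHV].

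Section 4 adapts the construction in OpenAI's Vertex Cover preprint [OAI2]. The constraints indexed by pairs of players, the compatibility norm, and the decoding of labels from the gradient of a distance function all appear there. We need a vector-valued version with permutation symmetry. We give a different, short soundness proof, which uses hypercontractivity in the manner of Talagrand [Tal]. No theorem of [OAI1] or [OAI2] is assumed.

## 2. The transfer theorem and the three lower bounds

A *template* $P$ is an instance with integer times whose jobs are partitioned into nonempty layers $P_1,\dots,P_d$. One job precedes another exactly when it lies in an earlier layer. The duration of a solution is therefore the sum of the *layer lengths*, where the length of a layer is the largest time chosen in it. Let $\mathrm{opt}_P(D)$ be the least cost of a solution of duration at most $D$.

For $q\ge2$ write $Z_q=\{0,\dots,q-1\}$. A *$q$-schedule of length $T$* consists of maps $\tau_0,\dots,\tau_d:Z_q\to[0,T]$ and a permutation $\pi_b$ of $Z_q$ for each job $b$. For $b\in P_\ell$ and $\kappa\in Z_q$, define the window length
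$$w_b(\kappa)=\tau_\ell(\pi_b\kappa)-\tau_{\ell-1}(\kappa).$$
We require $c_b(w_b(\kappa))<\infty$ for all $b$ and $\kappa$. The *value* of the $q$-schedule is
$$\mathrm{val}=\sum_{b\in P}\frac1q\sum_{\kappa\in Z_q}c_b(w_b(\kappa)).$$
Informally, the boundaries between layers are random, and each job may choose its own coupling of its two boundaries.

**Theorem 4 (transfer).** Fix a template $P$ with $d$ layers and a $q$-schedule of length $T$ and value $\mathrm{val}$. There is a polynomial-time reduction from 3SAT that outputs an integer $N\ge1$ and an instance of depth $d$ consisting of $N$ copies of each job of $P$, such that:

- if the formula is satisfiable, some solution has duration at most $T$ and cost at most $N(\mathrm{val}+1)$;
- otherwise, every solution has cost at least $N(\mathrm{opt}_P(D)-1)$, where $D$ is its duration.

We prove this in Sections 3 and 4. First we derive the lower bounds.

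### Proof of Theorem 1

Let $k$ be a large even integer, and put $q=dk/2>k$. Each of the $d$ layers contains

- $q$ *spacer* jobs with modes $(0,1)$ and $(q,0)$, and
- for each $j=1,\dots,k$, one job with modes $(0,1)$ and $(q+j,0)$.

The deadline is $T=(d+1)q$.

*The template is expensive.* Consider a solution of duration at most $T$. If some layer has length less than $q$, its spacers alone cost $q$. Otherwise the layer lengths are $q+y_\ell$, with $y_\ell\in\{0,\dots,k\}$ and $\sum_\ell y_\ell\le q$. Layer $\ell$ costs at least $k-y_\ell$, so the total cost is at least $dk-q=q$. Hence
$$\mathrm{opt}_P(T)\ge dk/2.$$

*There is a cheap $q$-schedule.* Put $\tau_\ell(\kappa)=\ell q+\kappa$. Spacers use the identity permutation, so their windows have length $q$ and they cost nothing.

The job with slow time $q+j$ uses $\kappa\mapsto\kappa+j\bmod q$. Its window has length $q+j$ when $\kappa+j<q$, and then it costs nothing. For the other $j$ values of $\kappa$, its window has length $j$ and it costs 1. Therefore
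$$\mathrm{val}=d\sum_{j=1}^k\frac jq=k+1.$$

By Theorem 4, it is NP-hard to distinguish optimum cost at most $N(k+2)$ from optimum cost at least $N(dk/2-1)$. The ratio tends to $d/2$ as $k\to\infty$. ∎

### Proof of Theorem 2(a) and the hardness in Theorem 3

Now let each of the $d$ layers contain $k$ jobs, with modes $(0,1)$ and $(j,0)$ for $j=1,\dots,k$. A layer of length $y$ costs at least $k-y$, so
$$\mathrm{opt}_P(D)\ge dk-D.\tag{1}$$

Fix $\Delta\in\{1,\dots,k\}$. Put $q=k!$, $\tau_\ell(\kappa)=\ell\Delta+\kappa$ and $T=d\Delta+q$. A job with slow time $j\le\Delta$ uses the identity and costs nothing.

For a job with slow time $j>\Delta$, split $Z_q$ into blocks of $j$ consecutive numbers and rotate each block. The first $\Delta$ elements of a block are mapped by $\kappa\mapsto\kappa-\Delta+j$, giving windows of length $j$. The others are mapped by $\kappa\mapsto\kappa-\Delta$, giving windows of length 0. Hence
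$$\mathrm{val}=d\sum_{j=\Delta+1}^k\Bigl(1-\frac\Delta j\Bigr)=d\bigl(k-\Delta-\Delta(H_k-H_\Delta)\bigr).\tag{2}$$

*Budget version.* Take $\Delta=1$, so that $\mathrm{val}=d(k-H_k)$. Apply Theorem 4 and set $B=N(\mathrm{val}+1)$. In the satisfiable case, $\mathrm{OPT}\le d+q$.

In the unsatisfiable case, (1) shows that a solution within the budget has $dk-D-1\le d(k-H_k)+1$. Thus $D\ge dH_k-2$. For large $d$ this exceeds $\rho(d+q)+C$.

*Total-cost version.* Take $\Delta=\lceil k/e\rceil$, apply Theorem 4 and set $\lambda=N$. In the satisfiable case, (2) bounds the optimum by
$$N\bigl(dk-d\Delta(H_k-H_\Delta)+q+1\bigr).$$
In the unsatisfiable case, (1) shows that the optimum is at least $N(dk-1)$. As $d\to\infty$, the ratio tends to $\bigl(1-\frac\Delta k(H_k-H_\Delta)\bigr)^{-1}$. As $k\to\infty$, this tends to $e/(e-1)$. ∎

## 3. Proof of the transfer theorem

We use the following gap problem. For a finite product set $X=\mathcal Q\times W$, call each set $\{Q\}\times W$ a *cloud*. For $A\subseteq X$, let $\mu_Q(A)$ be the fraction of this cloud that lies in $A$. Averages over finite sets are uniform.

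**Theorem 5.** Fix integers $q\ge2$ and $d\ge1$, and a rational $\varepsilon\in(0,1)$. There is a polynomial-time reduction from 3SAT that outputs

- a set $X=\mathcal Q\times W$,
- an action of the permutations of $Z_q$ on $X$ that preserves every cloud, and
- a reflexive symmetric relation $\sim$ on $X$,

with the following properties.

If the formula is satisfiable, there are nonempty sets $S_\ell(x)\subseteq Z_q$, for $1\le\ell\le d$ and $x\in X$, such that

- **(Y1)** $S_\ell(\pi x)=\pi S_\ell(x)$ for every permutation $\pi$;
- **(Y2)** $S_\ell(x)\subseteq S_{\ell+1}(y)$ whenever $x\sim y$ and $\ell<d$;
- **(Y3)** $\Pr_x[\,|S_\ell(x)|>1\,]\le\varepsilon$ for every $\ell$.

If the formula is unsatisfiable, then

- **(N)** whenever $A,B\subseteq X$ and no $x\in A$, $y\in B$ satisfy $x\sim y$, we have $\mathbb E_Q\min\{\mu_Q(A),\mu_Q(B)\}\le\varepsilon$.

**Proof of Theorem 4 from Theorem 5.** Let $C\ge1$ be an integer that bounds both the cost and the duration of every solution of $P$. Put
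$$\beta=\frac1{3C},\qquad \varepsilon=\frac{\beta^2}{dC}.$$
Apply Theorem 5 and let $N=|X|$.

For each $b\in P$ and $x\in X$, create a job $(b,x)$ with the modes of $b$. The partial order is generated by
$$(b,x)\prec(b',y)\qquad\text{if } b\in P_\ell,\ b'\in P_{\ell+1}\text{ and }\pi_bx\sim y.$$
A chain contains at most one job per layer. Since $\sim$ is reflexive, some chain meets every layer. So the depth is $d$.

*Satisfiable case.* For $b\in P_\ell$, give $(b,x)$ the window with endpoints
$$s(b,x)=\max_{\kappa\in S_\ell(x)}\tau_{\ell-1}(\kappa),\qquad f(b,x)=\max_{\kappa\in S_\ell(x)}\tau_\ell(\pi_b\kappa).$$
If $\kappa$ attains the first maximum, the window has length at least $w_b(\kappa)$. We can therefore choose a mode of cost $c_b(w_b(\kappa))$ that fits in it.

For a generating relation $(b,x)\prec(b',y)$, (Y1) and (Y2) give
$$\pi_bS_\ell(x)=S_\ell(\pi_bx)\subseteq S_{\ell+1}(y).$$
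Thus $f(b,x)\le s(b',y)$, and the duration is at most $T$.

By (Y1), the $q$ disjoint events $S_\ell(x)=\{\kappa\}$ are equally likely, so each has probability at most $1/q$. The jobs whose set is a singleton therefore cost at most $N\,\mathrm{val}$ in total. By (Y3), the other jobs cost at most $\varepsilon CN\le N$.

*Unsatisfiable case.* Take any solution, and let $D\le C$ be its duration. Start every job as early as possible. This gives integer start and finish times $s(b,x),f(b,x)\in[0,D]$. For $1\le\ell<d$ and integers $t\ge0$, put
$$A_{\ell,t}=\{\pi_bx: b\in P_\ell,\ f(b,x)>t\},$$
$$B_{\ell,t}=\{y: s(b',y)\le t\text{ for some }b'\in P_{\ell+1}\}.$$
The precedence constraints imply that no point of $A_{\ell,t}$ is related to a point of $B_{\ell,t}$. Also, $A_{\ell,t}$ is empty for $t\ge D$.

Call $Q$ *typical* if $\min\{\mu_Q(A_{\ell,t}),\mu_Q(B_{\ell,t})\}\le\beta$ for all $\ell$ and $t$. By (N), Markov's inequality and a union bound, the fraction of atypical $Q$ is at most $dC\varepsilon/\beta=\beta$.

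Fix a typical $Q$. Put $t_0=0$ and $t_d=D$. For $1\le\ell<d$, let $t_\ell$ be the least integer $t\ge0$ with $\mu_Q(A_{\ell,t})\le\beta$. For each $1\le\ell\le d$ and $b\in P_\ell$, we have two bounds.

- At most a $\beta$ fraction of the points $x$ in the cloud have $f(b,x)>t_\ell$. This is trivial for $\ell=d$. For $\ell<d$ it follows from the choice of $t_\ell$, because $\pi_b$ permutes the cloud.
- At most a $\beta$ fraction have $s(b,x)<t_{\ell-1}$. This is trivial if $t_{\ell-1}=0$. Otherwise put $t=t_{\ell-1}-1$. Minimality gives $\mu_Q(A_{\ell-1,t})>\beta$, so typicality gives $\mu_Q(B_{\ell-1,t})\le\beta$.

Thus at least a fraction $1-2\beta>0$ of the copies of $b$ in this cloud run inside $[t_{\ell-1},t_\ell]$. In particular, these intervals are feasible windows for the template, and
$$\mathrm{opt}_P(D)\le\sum_\ell\sum_{b\in P_\ell}c_b(t_\ell-t_{\ell-1})\le C.$$
Each copy of $b$ that runs inside its interval costs at least $c_b(t_\ell-t_{\ell-1})$. So the jobs of the cloud cost at least $(1-2\beta)|W|\,\mathrm{opt}_P(D)$. Summing over typical clouds, the cost is at least
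$$(1-3\beta)N\,\mathrm{opt}_P(D)\ge N(\mathrm{opt}_P(D)-1).\qquad∎$$

## 4. Proof of Theorem 5

### 4.1 Two standard tools

**Label Cover.** An instance consists of a bipartite multigraph with a nonempty edge set $E$, a finite alphabet $\Sigma$, and a map $\phi_e:\Sigma\to\Sigma$ for each edge. A labeling $\sigma$ of the vertices satisfies the edge $e=(u,w)$, where $u$ is the left endpoint, if $\phi_e(\sigma(u))=\sigma(w)$. The *value* is the largest fraction of edges satisfied by a labeling. The PCP theorem [AS, ALMSS] and parallel repetition [Raz] give the following.

> For every $\zeta>0$ there are an alphabet $\Sigma$ and a polynomial-time reduction from 3SAT to Label Cover over $\Sigma$. Satisfiable formulas give value 1, and unsatisfiable formulas give value less than $\zeta$.

**Gaussian analysis** (see [OD, Chapter 11]). Give $\mathbb R^I$ the standard Gaussian measure, and let $(h_\alpha)$ be the orthonormal Hermite basis. A bounded Lipschitz function $G=\sum_\alpha\widehat G(\alpha)h_\alpha$ has partial derivatives
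$$\partial_\nu G=\sum_{\alpha:\,\alpha_\nu\ge1}\sqrt{\alpha_\nu}\,\widehat G(\alpha)h_{\alpha-e_\nu}.$$
Let $M$ be the noise operator with $Mh_\alpha=2^{-|\alpha|/2}h_\alpha$. The Gaussian hypercontractive inequality states that $\|Mf\|_2\le\|f\|_{3/2}$. Define
$$\mathrm{Inf}_\nu(G)=\|M\partial_\nu G\|_2^2.$$
Then
$$\sum_\nu\mathrm{Inf}_\nu(G)=\sum_\alpha|\alpha|\,2^{1-|\alpha|}\widehat G(\alpha)^2,\qquad \sum_\nu\|\partial_\nu G\|_2^2=\sum_\alpha|\alpha|\,\widehat G(\alpha)^2.$$
Since $n2^{1-n}\le1$ for all integers $n\ge0$,
$$\sum_\nu\mathrm{Inf}_\nu(G)\le\|G\|_2^2.\tag{3}$$
Splitting the Hermite expansion at an integer degree $R\ge1$ gives
$$\operatorname{Var}G\le2^R\sum_\nu\mathrm{Inf}_\nu(G)+\frac1R\sum_\nu\|\partial_\nu G\|_2^2.\tag{4}$$

### 4.2 A concentration lemma

The setup follows [OAI2], with an additional coordinate in $Z_q$. Fix a Label Cover instance and $m$ *players*, indexed by $[m]=\{1,\dots,m\}$.

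Let $\mathcal Q$ be the set of tuples $Q=(e_{ij})_{1\le i<j\le m}$ of edges. For $i<j$, player $i$ receives the left endpoint of $e_{ij}$ and player $j$ receives its right endpoint. A player's *question* is the tuple of the $m-1$ vertices it receives, indexed by the other players. Call $Q$ and $Q'$ *neighbours* if at most one player has different questions in them.

An *answer* of player $i$ is an element of $\Sigma^{[m]\setminus\{i\}}$. Let $\Omega_Q$ be the set of answer tuples $(a_1,\dots,a_m)$ with
$$\phi_{e_{ij}}(a_i(j))=a_j(i)\qquad\text{for all }i<j.$$
This set is nonempty, because different conditions involve different entries.

Put $I_i=\{i\}\times\Sigma^{[m]\setminus\{i\}}\times Z_q$ and $I=\bigcup_iI_i$. Define a seminorm on $\mathbb R^I$ by
$$\|g\|_Q=\max_{(a_1,\dots,a_m)\in\Omega_Q}\ \max_{\kappa\in Z_q}\ \Bigl|\sum_{i=1}^m g_{i,a_i,\kappa}\Bigr|.$$

**Lemma 6.** Let $\delta\in(0,1)$. Put $R=\lceil2/\delta\rceil$ and $\gamma=\delta2^{-R-2}$, and let $m\ge258\gamma^{-12}$. Suppose that functions $F_Q:[-1,1]^I\to\mathbb R$, for $Q\in\mathcal Q$, satisfy

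1. $|F_Q(y)-F_Q(y')|\le\|y-y'\|_Q$ for all $y,y'$;
2. $|F_Q-F_{Q'}|\le4$ everywhere, whenever $Q$ and $Q'$ are neighbours;
3. $\mathbb E_Q\operatorname{Var}F_Q\ge\delta m$, where the variance is under the uniform measure.

Then the Label Cover instance has value at least $\gamma^{16}/32$.

None of these constants depends on $\Sigma$.

**Proof.** Let $\psi=2\Phi-1$, where $\Phi$ is the standard normal distribution function. It maps a standard Gaussian to a uniform variable on $(-1,1)$, and $0<\psi'<1$. Put $G_Q=F_Q\circ\psi$, with $\psi$ applied to each coordinate. Then $G_Q$ is bounded and Lipschitz, and $\operatorname{Var}G_Q=\operatorname{Var}F_Q$. For a given $Q$, write $p_\nu=\mathbb E|\partial_\nu G_Q|$.

*Step 1: gradient bounds.* The function $F_Q$ is differentiable almost everywhere. Let $K\subseteq I$. At an interior point of differentiability, take the direction with entries $\operatorname{sign}\partial_\nu F_Q$ on $K$ and 0 elsewhere. Its seminorm is at most $\|\mathbf 1_K\|_Q$. Hypothesis 1 and the chain rule give
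$$\sum_{\nu\in K}|\partial_\nu G_Q|\le\|\mathbf 1_K\|_Q\quad\text{almost everywhere}.\tag{5}$$
Since $\|\mathbf 1_{I_i}\|_Q=1$, we get $|\partial_\nu G_Q|\le1$ and $\sum_{\nu\in I_i}p_\nu\le1$. Hypercontractivity now gives
$$\mathrm{Inf}_\nu(G_Q)\le\bigl(\mathbb E|\partial_\nu G_Q|^{3/2}\bigr)^{4/3}\le p_\nu^{4/3}.\tag{6}$$
In particular,
$$\sum_{\nu\in I_i}\mathrm{Inf}_\nu(G_Q)\le1,\qquad\sum_{\nu\in I}\|\partial_\nu G_Q\|_2^2\le m.\tag{7}$$

*Step 2: many players have an influential coordinate.* Call player $i$ *active* in $Q$ if some $\nu\in I_i$ has $\mathrm{Inf}_\nu(G_Q)\ge\gamma^4$. Let $n_Q$ be the number of active players. If $i$ is inactive, (6) gives
$$\sum_{\nu\in I_i}\mathrm{Inf}_\nu(G_Q)\le\gamma\sum_{\nu\in I_i}\mathrm{Inf}_\nu(G_Q)^{3/4}\le\gamma\sum_{\nu\in I_i}p_\nu\le\gamma.$$
By (4), (7) and hypothesis 3,
$$\delta m\le2^R(\gamma m+\mathbb E\,n_Q)+m/R.$$
Since $2^R\gamma=\delta/4$ and $1/R\le\delta/2$, this yields $\mathbb E\,n_Q\ge\gamma m$.

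*Step 3: many of these coordinates are compatible.* For each $Q$ and each active $i$, choose $\nu_i=(i,a_i,\kappa_i)$ with $\mathrm{Inf}_{\nu_i}(G_Q)\ge\gamma^4$. By (6), $p_{\nu_i}\ge\gamma^3$. Taking expectations in (5), with $K$ the set of chosen coordinates, gives $\|\mathbf 1_K\|_Q\ge\gamma^3n_Q$.

Hence a single tuple in $\Omega_Q$ agrees with the chosen answers $a_i$ on a set $J_Q$ of at least $\gamma^3n_Q$ active players. Thus $\mathbb E|J_Q|\ge\gamma^4m$, and
$$\phi_{e_{ij}}(a_i(j))=a_j(i)\qquad\text{for all }i<j\text{ in }J_Q.\tag{8}$$

*Step 4: forgetting one question loses few coordinates.* Fix an order on $\mathcal Q$. Let $Q^{(j)}$ be the first tuple that gives every player other than $j$ the same question as $Q$ does. It is a neighbour of $Q$, and it is determined by the questions of the players other than $j$. Define lists
$$L_i(Q)=\{\nu\in I_i:\mathrm{Inf}_\nu(G_Q)\ge\gamma^4/4\}.$$
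By (7), each list has size at most $4\gamma^{-4}$.

Say that $j$ *spoils* $i$ in $Q$ if $i$ is active in $Q$ and $\nu_i\notin L_i(Q^{(j)})$. In that case the triangle inequality gives
$$\mathrm{Inf}_{\nu_i}(G_Q-G_{Q^{(j)}})\ge(\gamma^2-\gamma^2/2)^2=\gamma^4/4.$$
By (3) and hypothesis 2, the influences of $G_Q-G_{Q^{(j)}}$ sum to at most 16. So each $j$ spoils at most $64\gamma^{-4}$ players.

Call a pair $i<j$ *good* in $Q$ if both players lie in $J_Q$ and neither spoils the other. Since $\mathbb E|J_Q|^2\ge\gamma^8m^2$, the expected number of good pairs is at least
$$\frac{\gamma^8m^2-m}{2}-64\gamma^{-4}m\ \ge\ \frac{\gamma^8m^2}{4},$$
where we used $m\ge258\gamma^{-12}$. Some fixed pair $i<j$ is therefore good with probability at least $\gamma^8/2$.

*Step 5: decoding.* Fix all edges other than $e_{ij}$ so that this pair is still good with probability at least $\gamma^8/2$ over the uniform choice of $e_{ij}=(u,w)$. Now $L_i(Q^{(j)})$ depends only on $u$, and $L_j(Q^{(i)})$ depends only on $w$.

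Label the vertices independently, as follows. A left vertex $u$ draws $(i,a,\kappa)$ uniformly from its list and takes the label $a(j)$. A right vertex $w$ draws $(j,a',\kappa')$ uniformly from its list and takes the label $a'(i)$. Isolated vertices and vertices with empty lists get arbitrary labels.

If the pair is good for the edge $(u,w)$, then $\nu_i$ and $\nu_j$ lie in the two lists. Both are drawn with probability at least $(\gamma^4/4)^2$, and then the edge is satisfied by (8). The expected fraction of satisfied edges is at least $(\gamma^8/2)(\gamma^8/16)=\gamma^{16}/32$. ∎

### 4.3 The reduction

**Parameters.** Put $\eta=\varepsilon/(dq^2)$ and $\delta=\eta^2\varepsilon^2/4$. Let $\gamma$ be as in Lemma 6.

Split $[-1,1]$ into $m$ equal intervals, and let $\Gamma_m$ be the set of their midpoints. Let $Y_m$ be a sum of $2m$ independent uniform elements of $\Gamma_m$. By the Lindeberg central limit theorem, $Y_m/\sqrt m$ converges in distribution to a centred normal variable of variance $2/3$. The density of this variable is less than $1/2$.

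We can therefore fix a perfect square $m\ge258\gamma^{-12}$ such that $r=\eta\sqrt m$ satisfies
$$r\ge4,\qquad\Pr[\,|Y_m|\le2dr\,]\le2d\eta.\tag{9}$$
Finally, reduce the formula to Label Cover with $\zeta=\gamma^{16}/32$.

**Construction.** Let $\mathcal Q$ and $I$ be as in Section 4.2. Put $W=\Gamma_m^I$ and $X=\mathcal Q\times W$. A permutation $\pi$ of $Z_q$ acts by $\pi(Q,g)=(Q,\pi g)$, where $(\pi g)_{i,a,\pi\kappa}=g_{i,a,\kappa}$.

Form an undirected graph on $X$ with two kinds of edges:

- $(Q,g)$ and $(Q,g')$ are joined by an edge of length $\|g-g'\|_Q$;
- $(Q,g)$ and $(Q',g)$ are joined by an edge of length 2 if $Q$ and $Q'$ are neighbours.

Put $x\sim y$ if their shortest-path distance is at most $r$. The size of $W$ is constant and $|\mathcal Q|=|E|^{\binom m2}$. All edge lengths and $r$ are rational. So the construction takes polynomial time.

**Satisfiable case.** Fix a labeling that satisfies every Label Cover edge. Let $a_i(Q)$ be the answer obtained by labeling the vertices in player $i$'s question. Then $(a_1(Q),\dots,a_m(Q))\in\Omega_Q$. For $x=(Q,g)$, define
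$$z_\kappa(x)=\sum_{i=1}^m g_{i,a_i(Q),\kappa},\qquad S_\ell(x)=\Bigl\{\kappa: z_\kappa(x)\ge\max_{\kappa'}z_{\kappa'}(x)-2\ell r\Bigr\}.$$
These sets are nonempty. They satisfy (Y1), because $z_{\pi\kappa}(\pi x)=z_\kappa(x)$.

Along any edge of the graph, each $z_\kappa$ changes by at most the length of the edge. For the first kind of edge, this follows from the definition of the seminorm. For the second kind, at most one summand changes, and it changes by at most 2. So if $x\sim y$, each $z_\kappa$ and also their maximum differ by at most $r$ between $x$ and $y$. This gives (Y2).

If $|S_\ell(x)|>1$, then $|z_\kappa(x)-z_{\kappa'}(x)|\le2dr$ for some $\kappa\ne\kappa'$. For fixed $Q$ and uniform $g$, this difference has the law of $Y_m$, since $\Gamma_m$ is symmetric. By (9), the probability in (Y3) is at most $\binom q2\cdot2d\eta\le\varepsilon$.

**Unsatisfiable case.** Suppose that $A$ and $B$ violate (N). Put
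$$\Lambda(x)=\min\{\operatorname{dist}(x,A),\,r\}.$$
Then $\Lambda=0$ on $A$ and $\Lambda=r$ on $B$. Along any edge, $\Lambda$ changes by at most the length of the edge. For $y\in[-1,1]^I$, define
$$F_Q(y)=\min_{g\in W}\bigl(\Lambda(Q,g)+\|y-g\|_Q\bigr).$$
This function satisfies hypothesis 1 of Lemma 6, and it agrees with $\Lambda(Q,\cdot)$ on $W$.

Let $[y]\in W$ be obtained by rounding each coordinate of $y$ to the midpoint of its interval. Each coordinate moves by at most $1/m$, so $\|y-[y]\|_Q\le1$. Hence
$$|F_Q(y)-\Lambda(Q,[y])|\le1.\tag{10}$$
For neighbours $Q$ and $Q'$, this gives $|F_Q-F_{Q'}|\le1+2+1=4$, which is hypothesis 2.

If $y$ is uniform on the cube, then $[y]$ is uniform on $W$. By (10), $F_Q\le1$ with probability at least $\mu_Q(A)$, and $F_Q\ge r-1$ with probability at least $\mu_Q(B)$. The variance is half the mean squared difference of two independent samples, so
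$$\operatorname{Var}F_Q\ge(r-2)^2\mu_Q(A)\mu_Q(B)\ge\frac{r^2}4\min\{\mu_Q(A),\mu_Q(B)\}^2.$$
Jensen's inequality gives $\mathbb E_Q\operatorname{Var}F_Q\ge r^2\varepsilon^2/4=\delta m$, which is hypothesis 3.

By Lemma 6, the Label Cover value is at least $\zeta$, a contradiction. This proves Theorem 5, and with it all three lower bounds. ∎

## 5. The matching algorithms

The upper bound matching Theorem 1 is the algorithm of [DHV]. For the other two versions we use Skutella's linear relaxation [Sku], in the following form.

Let the undominated modes of job $v$ have times $t_{v,0}<\dots<t_{v,n_v}$. Let $b_v$ be the cost of the slowest of them, and let $u_{v,i}>0$ be the cost of mode $i-1$ minus the cost of mode $i$. For $t\ge t_{v,0}$,
$$c_v(t)=b_v+\sum_{i=1}^{n_v}u_{v,i}\,\mathbf 1[t<t_{v,i}].$$
This is at least the convex piecewise linear function
$$\bar c_v(t)=b_v+\sum_{i=1}^{n_v}u_{v,i}\,(1-t/t_{v,i})_+.$$
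The relaxation has cost $\sum_v\bar c_v(f_v-s_v)$ and constraints
$$0\le s_v,\qquad s_v+t_{v,0}\le f_v\le T,\qquad f_v\le s_w\quad(v\prec w).$$
It can be solved by linear programming.

### The algorithm in Theorem 3

Minimize the relaxed cost plus $\lambda T$, with $T$ as a variable. Choose $\theta$ uniformly in $[1/e,1]$ and divide all window endpoints by $\theta$. Give each job the cheapest mode that fits its new window.

We have $\mathbb E[1/\theta]=e/(e-1)$, and for a window of original length $t$,
$$\Pr[\,t/\theta<t_{v,i}\,]\le\frac e{e-1}\,(1-t/t_{v,i})_+.$$
So the expected objective is at most $e/(e-1)$ times the optimum of the relaxation. The chosen modes change at only polynomially many values of $\theta$. We try all outcomes and return the best. ∎

### Proof of Theorem 2(b)

We will stretch unit time slots by independent random amounts. Let $\xi$ take values in $\{1,\dots,k\}$, with $\Pr[\xi\ge j]=1/j$ for $1\le j\le k$. Then $\mathbb E\xi=H_k$. The next lemma is a discrete relative of a stochastic dominance inequality for Pareto variables [CEW].

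**Lemma 7.** Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. For integers $1\le j\le k$ and $t\ge0$,
$$\Pr[\xi_1+\dots+\xi_t<j]\le(1-t/j)_+.$$

**Proof.** The cases $t\le1$ and $t\ge j$ are immediate. For $2\le t<j$, use induction on $t$. All summands are at least 1, so the event requires both $\xi_t<j-t+1$ and $\xi_1+\dots+\xi_{t-1}<j-1$. Its probability is thus at most
$$\Bigl(1-\frac1{j-t+1}\Bigr)\frac{j-t}{j-1}\le\Bigl(1-\frac1j\Bigr)\frac{j-t}{j-1}=1-\frac tj.\qquad∎$$

Assume that some solution meets the budget $B$. Find the least integer $T$ for which the relaxation has a solution of cost at most $B$. Then $T\le\mathrm{OPT}\le k|V|$.

*Making the endpoints integral.* Choose one uniform $U\in[0,1)$ and replace every endpoint $x$ by $\lfloor x+U\rfloor$. All constraints are preserved, because their constants are integers. Each window length is rounded to its floor or ceiling, and its mean is unchanged.

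Since $\bar c_v$ is linear between consecutive integers, the expected relaxed cost is unchanged. There are $O(|V|)$ outcomes, so we can find one with relaxed cost at most $B$.

*Stretching the slots.* Put $K=k!$ and $p=K^k$. Take a de Bruijn sequence of order $k$ over $\{1,\dots,K\}$. This is a sequence of period $p$ in which every word of length $k$ starts exactly once per period. Replace each symbol $y$ by $\min\{k,\lfloor K/y\rfloor\}$, and shift the sequence by a uniformly random amount.

In the resulting sequence $\xi_1,\xi_2,\dots$, any $k$ consecutive terms are independent copies of $\xi$. Every full period sums to $pH_k$.

Stretch the slot $[i-1,i]$ to length $\xi_i$, for $i=1,\dots,T$. This preserves all precedence constraints and shortens no window. Give each job the cheapest mode that fits its new window. For every shift, the duration is at most
$$H_kT+kp\le H_k\,\mathrm{OPT}+kp.$$

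Consider a window of original length $t$. If $t\ge t_{v,i}$, it remains at least that long. If $t<t_{v,i}\le k$, Lemma 7 shows that it remains shorter than $t_{v,i}$ with probability at most $1-t/t_{v,i}$. So the expected cost of job $v$ is at most $\bar c_v(t)$, and the expected total cost is at most $B$.

Trying all $p$ shifts therefore yields a solution within the budget. This proves Theorem 2(b), with $C_k=k\,(k!)^k$. ∎
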